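\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Err}{\mathrm{Err}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Mean Field Analysis of Neural Networks:\\ Sharp Conditions for the Law of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sirignano and Spiliopoulos proved that a wide one-layer neural network trained by stochastic gradient descent has a deterministic limit, provided that the initial output weight $c_0$ has an exponential moment. We determine exactly which laws of $c_0$ can be allowed. An integrable law gives a law of large numbers for every admissible activation, data distribution and initialization of the hidden weights if and only if
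\[
\int_1^\infty r^{-2}\log \E\big[|c_0|\one_{|c_0|>r}\big]\,dr=-\infty .
\]
Whenever this condition fails, there is a problem with three data points in which the prediction of the network stays random as the width $N$ grows and the limit equation has more than one solution. In the same sense, a polynomial rate of convergence holds if and only if some exponential moment is finite, and the rate $N^{-1/2}$ holds if and only if all exponential moments are finite. The convergence theorem needs no moments of the hidden weights, and it has a counterpart for smooth activations of linear growth.
\end{abstract}

\section{Introduction}

Stochastic gradient descent (SGD) moves the hidden units of a wide neural network as a system of particles, which interact only through the output of the network. In the mean field scaling one expects the randomness of the initialization and of the data to average out, so that the empirical distribution of the units follows a deterministic equation. This law of large numbers is the starting point of the mean field theory of neural networks. In this paper we find the exact condition on the initial output weights under which it holds.

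The limit was obtained in \cite{SS,MMN,CB,RV}. A basic difficulty is that a unit with output weight $c$ moves at a speed proportional to $|c|$, so the dynamics is not globally Lipschitz. Most work on SGD avoids this by a boundedness assumption. In \cite{MMN} the gradient is bounded and Lipschitz, and in \cite{DGMN} the output of a unit is a bounded smooth function of its parameters. The bounds of \cite{MMM}, of order $\sqrt{\log N/N}$ in our scaling, allow trained output weights but require them to be bounded initially. The central limit theorems of \cite{SSclt,DGMN} use compactly supported initial laws. Recent work has concentrated on long times, under ridge regularization \cite{GNS} or under fast decay of the loss \cite{GB}. That is a different question from the one studied here.

The closest result to ours is the theorem of Sirignano and Spiliopoulos \cite{SS}, which allows unbounded output weights. It assumes a $C^2_b$ activation, fourth moments of the data and of the hidden weights, and one exponential moment of the output weights. Exponential moments are also the usual hypothesis for general mean field systems with locally Lipschitz coefficients; see Bolley, Ca\~nizo and Carrillo \cite{BCC} and Erny \cite{Erny}. It is natural to ask whether a finite mean, which is all that is needed to write down the limit equation, would be enough. We show that it is not, and we locate the threshold. We are not aware of an earlier necessary condition for this limit.

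Consider the network
\begin{equation}\label{eq:net}
g^N_k(x)=\frac1N\sum_{i=1}^N c^i_k\,\sigma(w^i_k\cdot x),\qquad \theta^i_k=(c^i_k,w^i_k)\in\R^{1+d},
\end{equation}
trained on the square loss, with learning rate $\alpha>0$, by
\begin{equation}\label{eq:sgd}
\begin{aligned}
c^i_{k+1}&=c^i_k+\frac{\alpha}{N}\big(y_k-g^N_k(x_k)\big)\sigma(w^i_k\cdot x_k),\\
w^i_{k+1}&=w^i_k+\frac{\alpha}{N}\big(y_k-g^N_k(x_k)\big)c^i_k\,\sigma'(w^i_k\cdot x_k)\,x_k .
\end{aligned}
\end{equation}
The samples $(x_k,y_k)$ are i.i.d.\ with law $\pi$. The initial parameters $\theta^i_0$ are i.i.d.\ with law $\bar\mu_0$ and are independent of the samples. We write $\theta_0=(c_0,w_0)$ for a generic one. Set
\[
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{\theta^i_{\lfloor Nt\rfloor}},\qquad g_\mu(x)=\la c\,\sigma(w\cdot x),\mu\ra .
\]
The limit equation is
\begin{equation}\label{eq:limit}
\la f,\bar\mu_t\ra=\la f,\bar\mu_0\ra+\int_0^t\!\!\int\alpha\big(y-g_{\bar\mu_s}(x)\big)\la\nabla\big(c\,\sigma(w\cdot x)\big)\cdot\nabla f,\bar\mu_s\ra\pi(dx,dy)\,ds
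\end{equation}
for all $f\in C^2_b(\R^{1+d})$. By a solution on $[0,T]$ we mean a weakly continuous curve of probability measures that satisfies (\ref{eq:limit}) and $\sup_{t\le T}\la|c|,\bar\mu_t\ra<\infty$.

\begin{assumption}\label{A}
\leavevmode
\begin{itemize}
\item The activation $\sigma$ is bounded and $C^1$, and $\sigma'$ is bounded and Lipschitz.
\item The data satisfy $\int(1+|y|)(1+|x|)^2\,d\pi<\infty$.
\item The initialization satisfies $\E|c_0|<\infty$.
\end{itemize}
\end{assumption}

Nothing is assumed about $w_0$. For the rates we also need the gradient noise to have a variance:
\begin{equation}\label{eq:var}
\int(1+|y|)^2(1+|x|)^2\,d\pi<\infty .
\end{equation}
Assumption \ref{A} and (\ref{eq:var}) both follow from the hypotheses of \cite{SS}. Let $\tau(r)=\E[|c_0|\one_{|c_0|>r}]$, with the convention $\log0=-\infty$. We use three tail conditions, each stronger than the one before:
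\begin{align}
&\int_1^\infty\frac{\log\tau(r)}{r^2}\,dr=-\infty,\tag{T1}\\
&\E e^{q|c_0|}<\infty\ \text{ for some }q>0,\tag{T2}\\
&\E e^{q|c_0|}<\infty\ \text{ for all }q>0.\tag{T3}
\end{align}
Let $d_{BL}$ be the bounded Lipschitz distance. For a bounded Lipschitz function $f$ and a point $x\in\R^d$, put
\[
\Err_N=\sup_{t\le T}\Big(\big|\la f,\mu^N_t-\bar\mu_t\ra\big|+\big|g_{\mu^N_t}(x)-g_{\bar\mu_t}(x)\big|\Big).
\]

\begin{theorem}\label{T:LLN}
Suppose that Assumption \ref{A} and {\rm(T1)} hold, and let $T<\infty$. Then (\ref{eq:limit}) has exactly one solution on $[0,T]$, and
\[
\sup_{t\le T}d_{BL}(\mu^N_t,\bar\mu_t)\to0,\qquad \Err_N\to0
\]
in probability, for every $f$ and $x$. The trajectories of any fixed number of units converge in law, for the uniform norm, to independent copies of a process with marginals $\bar\mu_t$. If (\ref{eq:var}) holds as well, then:
\begin{enumerate}
\item[(a)] under {\rm(T2)}, $\Err_N=O_P(N^{-\gamma})$ for some $\gamma>0$ depending on $T$ and on the model;
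\item[(b)] under {\rm(T3)}, $\Err_N=O_P(N^{-1/2})$.
\end{enumerate}
\end{theorem}

The rate in (b) is the rate of the central limit theorem at $t=0$, so it cannot be improved. The next theorem shows that none of the three tail conditions can be weakened. Call $(\pi,\bar\mu_0)$ a \emph{three-point model over $\nu$} if $d=2$, the law $\pi$ is uniform on three points, $c_0$ has law $\nu$, and $w_0$ takes finitely many values. Say that the model \emph{splits at scale $\delta_N>0$} if, for one of the three inputs $\xi$ and along an infinite set of widths $N$,
\begin{equation}\label{eq:split}
\P\big(g_{\mu^N_T}(\xi)=0\big)\to\tfrac12,\qquad \P\big(g_{\mu^N_T}(\xi)\ge\delta_N\big)\to\tfrac12 .
\end{equation}

\begin{theorem}\label{T:sharp}
There is a compactly supported activation $\sigma\in C^2(\R)$ with the following property. Let $\nu$ be any law on $\R$ with finite mean, let $\alpha>0$, and let $T>0$ be small enough in terms of $\nu$ and $\alpha$.
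\begin{enumerate}
\item[(a)] If $\nu$ violates {\rm(T1)}, some three-point model over $\nu$ splits at a constant scale $\delta>0$. For this model $\mu^N_T$ has no deterministic limit, and (\ref{eq:limit}) has at least two solutions on $[0,T]$.
\item[(b)] If $\nu$ violates {\rm(T2)}, some three-point model over $\nu$ splits at scale $N^{-\gamma}$ for every $\gamma\in(0,1)$.
\item[(c)] If $\nu$ violates {\rm(T3)}, then for every $\gamma\in(0,1)$ some three-point model over $\nu$ splits at scale $N^{-\gamma}$.
\end{enumerate}
If $\nu$ is carried by $[1,\infty)$, then $w_0$ is independent of $c_0$ in these models.
\end{theorem}

These models satisfy every hypothesis of \cite{SS} other than the one on $c_0$. The two theorems combine as follows.

\begin{corollary}\label{C}
Fix a law $\nu$ with finite mean. Consider all time horizons and all models that satisfy Assumption \ref{A} and (\ref{eq:var}) and in which $c_0$ has law $\nu$. The law of large numbers holds for all of them if and only if $\nu$ satisfies {\rm(T1)}. It holds for each of them with some polynomial rate if and only if $\nu$ satisfies {\rm(T2)}. It holds for all of them with rate $N^{-1/2}$ if and only if $\nu$ satisfies {\rm(T3)}.
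\end{corollary}

Boundedness of $\sigma$ can be dropped if the tail condition is placed on the whole parameter. The following statement covers softplus, GELU and SiLU with Gaussian initialization.

\begin{theorem}\label{T:unb}
Let $\sigma\in C^1$ have a bounded Lipschitz derivative. Suppose that $\E|\theta_0|^2<\infty$, that $\int\big(y^2+(1+|y|+|x|)(1+|x|)^2\big)d\pi<\infty$, and that {\rm(T1)} holds for $\tau(r)=\E[|\theta_0|^2\one_{|\theta_0|>r}]$. Then the conclusions of Theorem \ref{T:LLN} hold, with uniqueness among curves with bounded second moments. For the rates, replace $|c_0|$ by $|\theta_0|$ in {\rm(T2)} and {\rm(T3)}, and replace $1+|y|$ by $1+|y|+|x|$ in (\ref{eq:var}).
\end{theorem}

\subsection{Insights from the Tail Conditions}

\begin{itemize}
\item If $\P(|c_0|>r)=\exp(-r/(\log r)^b)$ for large $r$, then (T1), (T2) and (T3) hold exactly when $b\le1$, $b\le0$ and $b<0$, respectively.
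\item Finiteness of all moments does not imply the law of large numbers. Log-normal tails and the tails $e^{-r^b}$ with $0<b<1$ violate (T1).
\item The hypothesis (T2) of \cite{SS} is not the threshold for convergence, but it is the threshold for a polynomial rate. It does not guarantee fluctuations of order $N^{-1/2}$, as the Laplace law shows.
\item The integral in (T1) measures the duration of a chain reaction. Units with $|c|>2r$ can change the output by about $\tau(2r)$. Near an unstable point, units with $|c|>r$ amplify this change to order one in a time of order $r^{-1}\log(1/\tau(2r))$. Condition (T1) fails exactly when these times are summable over dyadic $r$. A fluctuation that vanishes as $N\to\infty$ can then become macroscopic in an arbitrarily short time.
\end{itemize}

\subsection{Overview of the Proof}

Section \ref{S:stab} proves a stability estimate. Section \ref{S:uniq} uses it to solve the limit equation, and Section \ref{S:conv} uses it to compare SGD with independent copies of the limit. This coupling is the classical one of \cite{Sz}, applied to SGD in \cite{MMN,MMM}. The idea of truncating a local Lipschitz constant and arguing as in Osgood's lemma is taken from \cite{BCC,Erny}; see \cite{CISS} for related conditions in kinetic theory. The integral in (T1) is the logarithmic integral familiar from quasi-analyticity \cite{Koosis}. Section \ref{S:fail} constructs the three-point models and carries out the chain reaction for the iterates (\ref{eq:sgd}) themselves. Section \ref{S:main} assembles the main results, and Section \ref{S:concl} concludes.

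\section{Stability}\label{S:stab}

Let $m$ be a finite measure on some space and let $a\ge1$ be a function with $\int a\,dm\le A$. Put $\tau_m(R)=\int a\one_{a>R}\,dm$. Let $\eta\ge0$ and $\rho_s\in[0,1]$, $0\le s\le S$, be measurable functions such that
\begin{equation}\label{eq:abs}
\rho_s\le\eta+a\int_0^s(\rho_u+D_u)\,du,\qquad D_u=\int a\rho_u\,dm .
\end{equation}
Let $h_s$ be the minimum of $1$ and the right side of this inequality, and let $H_s=\int ah_s\,dm$. Both are nondecreasing in $s$, and
\[
H_0=\int a(1\wedge\eta)\,dm,\qquad \int a\sup_{s\le S}\rho_s\,dm\le H_S .
\]

\begin{lemma}\label{L:stab}
For $0\le s\le t\le S$ and $R\ge1$,
\begin{align}
H_t&\le\big(H_s+\tau_m(R)\big)e^{(1+A)R(t-s)},\label{eq:st1}\\
H_S&\le\Big(\int a\eta e^{aS}dm\Big)\exp\Big(S\int a^2e^{aS}dm\Big),\label{eq:st2}
\end{align}
the second bound whenever its integrals are finite.
\end{lemma}

\begin{proof}
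Use $h_t-h_s\le1$ where $a>R$, and $h_t-h_s\le R\int_s^t(h_u+H_u)du$ where $a\le R$. This gives
\[
H_t\le H_s+\tau_m(R)+(1+A)R\int_s^tH_u\,du,
\]
and Gronwall's lemma gives (\ref{eq:st1}). Gronwall's lemma applied pointwise gives $h_s\le e^{aS}(\eta+a\int_0^sH_udu)$. Multiplying by $a$, integrating, and applying it again gives (\ref{eq:st2}).
\end{proof}

For $n\ge1$ let $R_n=\inf\{r\ge1:\tau(r)\le4^{-n}\}$. By right continuity, $\tau(R_n)\le4^{-n}$.

\begin{lemma}\label{L:osgood}
Assume {\rm(T1)}. For all $\varepsilon,S,A>0$ there is an $n_1$ with the following property. If $H_0\le4^{-n_1}$ and $\tau_m(R_n)\le2\cdot4^{-n}$ for all $n\le n_1$, then $H_S\le\varepsilon$.
\end{lemma}

\begin{proof}
By (T1),
\[
\sum_{n\ge1}\frac1{R_n}=\int_1^\infty\frac{\#\{n\ge1:\tau(r)\le4^{-n}\}}{r^2}\,dr=\infty .
\]
Put $\Delta_n=\log(4/3)/((1+A)R_n)$. Choose $n_0$ with $4^{-n_0}\le\varepsilon$, and then $n_1$ with $\sum_{n_0<n\le n_1}\Delta_n\ge S$. By (\ref{eq:st1}), $H_s\le4^{-n}$ implies $H_{(s+\Delta_n)\wedge S}\le4^{-(n-1)}$. Apply this for $n=n_1,\dots,n_0+1$.
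\end{proof}

\section{Existence and Uniqueness}\label{S:uniq}

In this section and the next, Assumption \ref{A} and (T1) are in force. Constants $C$ may depend on $T$ and on the model, but not on $N$. Put $a=\max(1,|c_0|)$, so that $\tau(R)=\E[a\one_{a>R}]$ for $R\ge1$. Define
\begin{gather*}
\Phi(\theta,x)=c\,\sigma(w\cdot x),\qquad F(\theta,v,x,y)=\alpha(y-v)\nabla_\theta\Phi(\theta,x),\\
V(\theta,g)=\int F(\theta,g(x),x,y)\,\pi(dx,dy).
\end{gather*}
Also put $Z=(1+|y|)(1+|x|)$ and $\Lambda=(1+|x|)Z$. Both are $\pi$-integrable.

Suppose that $|c-c_0|$, $|c'-c_0|$, $|v|$ and $|v'|$ are bounded by a constant, and let $\rho=1\wedge|\theta-\theta'|$. We use Lipschitz bounds when $|\theta-\theta'|\le1$ and supremum bounds otherwise. This gives
\begin{gather}
|\Phi(\theta,x)-\Phi(\theta',x)|\le C(1+|x|)\,a\rho,\qquad |F(\theta,v,x,y)|\le CaZ,\label{eq:lip1}\\
|F(\theta,v,x,y)-F(\theta',v',x,y)|\le Ca\big(\Lambda\rho+(1+|x|)|v-v'|\big).\label{eq:lip2}
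\end{gather}
In particular, let $\theta$ and $\theta'$ be such functions of $\theta_0$, and put $g(x)=\E\Phi(\theta,x)$ and $g'(x)=\E\Phi(\theta',x)$. Then
\begin{equation}\label{eq:lip3}
|V(\theta,g)-V(\theta',g')|\le Ca\big(\rho+\E[a\rho]\big).
\end{equation}
We write $\omega_n=(1\wedge a/n)+\E[a(1\wedge a/n)]$. It tends to zero for each $\theta_0$ as $n\to\infty$.

\begin{lemma}\label{L:wp}
Equation (\ref{eq:limit}) has exactly one solution on $[0,T]$. It is the law of a process $\bar\theta_t=\bar\theta_t(\theta_0)$ that satisfies
\begin{equation}\label{eq:ode}
\bar\theta_t=\theta_0+\int_0^tV(\bar\theta_s,\bar g_s)\,ds,\qquad \bar g_s(x)=\E\Phi(\bar\theta_s,x),
\end{equation}
together with $|\bar c_t-c_0|\le C$, $|\bar g_t|\le C$ and $|\bar\theta_t-\bar\theta_s|\le Ca|t-s|$.
\end{lemma}

\begin{proof}
Let $\theta^n_t$ be the piecewise linear Euler scheme for (\ref{eq:ode}) with step $1/n$. The $c$-component of $V(\theta,g)$ is at most $C(1+\sup|g|)$ in absolute value, and the output of the scheme is at most $C\E|c^n_t|$. Gronwall's lemma therefore gives the three stated bounds for $\theta^n$, uniformly in $n$.

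By (\ref{eq:lip3}), $\theta^n$ solves (\ref{eq:ode}) up to an error $Ca\omega_n$. So, after a linear change of time, $\rho_t=1\wedge|\theta^n_t-\theta^{n'}_t|$ satisfies (\ref{eq:abs}) with $m=\bar\mu_0$ and $\eta=Ca(\omega_n+\omega_{n'})$. Dominated convergence gives $H_0\to0$ as $n,n'\to\infty$. By Lemma \ref{L:osgood}, the sequence $\theta^n$ is Cauchy in probability in $C([0,T];\R^{1+d})$. Its limit solves (\ref{eq:ode}) by (\ref{eq:lip3}), and its law solves (\ref{eq:limit}) by the chain rule.

For uniqueness we use \cite[Proposition 8.1.8]{AGS}. It states that a weakly continuous probability solution of a continuity equation is the image of its initial value under the flow, provided that the field is locally bounded and locally Lipschitz, with constants integrable in time, and is integrable against $\mu_t\,dt$. For any solution $\mu_t$ of (\ref{eq:limit}), the output $g_{\mu_t}$ is bounded, so the field $V(\cdot,g_{\mu_t})$ has these properties. Hence every solution is the law of a solution of (\ref{eq:ode}) with $|c_t-c_0|$ bounded. Two such processes satisfy (\ref{eq:abs}) with $\eta=0$, and they coincide by Lemma \ref{L:osgood}.
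\end{proof}

\section{Convergence to the Limit}\label{S:conv}

Let $\bar\theta^i_t=\bar\theta_t(\theta^i_0)$ and $a_i=\max(1,|c_0^i|)$. Define
\[
\tilde\mu^N_t=\frac1N\sum_{i=1}^N\delta_{\bar\theta^i_t},\qquad
\mathcal E_N=\frac1N\sum_{i=1}^Na_i\Big(1\wedge\sup_{t\le T}\big|\theta^i_{\lfloor Nt\rfloor}-\bar\theta^i_t\big|\Big).
\]

\begin{lemma}\label{L:couple}
$\mathcal E_N\to0$ in probability. If (\ref{eq:var}) holds, then $\mathcal E_N=O_P(N^{-\gamma})$ for some $\gamma>0$ under {\rm(T2)}, and $\mathcal E_N=O_P(N^{-1/2})$ under {\rm(T3)}.
\end{lemma}

\begin{proof}
Let $n=\lfloor NT\rfloor$ and $\Lambda_k=\Lambda(x_k,y_k)$. With probability tending to one,
\begin{equation}\label{eq:good}
\frac1N\sum_ia_i\le A:=\E a+1,\qquad\frac1N\sum_{k<n}\Lambda_k\le T\!\int\Lambda\,d\pi+1 .
\end{equation}
We have $|c^i_{k+1}-c^i_k|\le\frac CN\big(|y_k|+\frac1N\sum_j|c^j_k|\big)$. On the event (\ref{eq:good}), the discrete Gronwall lemma therefore gives $|c^i_k-c^i_0|\le C$ and $|g^N_k|\le C$ for $k\le n$.

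\emph{Errors along the limit trajectories.} Define
\begin{align*}
\eta_i&=\max_{k\le n}\Big|\bar\theta^i_{k/N}-\theta^i_0-\frac1N\sum_{j<k}F\big(\bar\theta^i_{j/N},\bar g_{j/N}(x_j),x_j,y_j\big)\Big|,\\
\zeta&=\frac1N\sum_{k<n}(1+|x_k|)\big|g_{\tilde\mu^N_{k/N}}(x_k)-\bar g_{k/N}(x_k)\big| .
\end{align*}
Given $\theta^i_0$, the terms of the sum in $\eta_i$ are independent. The $j$th term has mean $V(\bar\theta^i_{j/N},\bar g_{j/N})$ and is bounded by $Ca_iZ(x_j,y_j)$. We bound the Riemann sum error by (\ref{eq:lip3}), truncate at $Z=R$, and use Doob's inequality. For every $R\ge1$ this gives
\[
\E[\eta_i\mid\theta^i_0]\le Ca_i\Big(\omega_N(\theta^i_0)+\frac R{\sqrt N}+\int Z\one_{Z>R}\,d\pi\Big).
\]
Given $x_k$, the output $g_{\tilde\mu^N_{k/N}}(x_k)$ is an average of i.i.d.\ variables bounded by $Ca_i$, with mean $\bar g_{k/N}(x_k)$. Truncation gives $\E\zeta\le C(R/\sqrt N+\tau(R))$. Thus $\zeta\to0$ in probability, and $\eta_i\to0$ in probability for each value of $\theta^i_0$. Under (\ref{eq:var}) and (T2) no truncation is needed, and
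\begin{equation}\label{eq:errs}
\E[\eta_i\mid\theta^i_0]\le Ca_i^2N^{-1/2},\qquad\E\zeta\le CN^{-1/2}.
\end{equation}

\emph{Comparison.} Let $\rho^i_k=1\wedge|\theta^i_k-\bar\theta^i_{k/N}|$ and $D_k=\frac1N\sum_ia_i\rho^i_k$. On (\ref{eq:good}), the bounds (\ref{eq:lip1}) and (\ref{eq:lip2}) give
\[
\rho^i_k\le\eta_i+Ca_i\zeta+a_i\sum_{j<k}\frac{C\Lambda_j}N(\rho^i_j+D_j).
\]
Introduce the clock $s_k=\frac CN\sum_{j<k}\Lambda_j$, which is bounded by a constant $S$. Put $\rho_s=\rho_k$ on $[s_k,s_{k+1})$ for $k<n$, and $\rho_s=\rho_n$ for $s\ge s_n$. Then (\ref{eq:abs}) holds with $m$ uniform on $\{1,\dots,N\}$ and $\eta=\eta_i+Ca_i\zeta$. Moreover
\[
\mathcal E_N\le H_S+\frac CN\sum_ia_i(1\wedge a_i/N).
\]
The last term tends to zero in mean, and it is $O_P(1/N)$ under (T2).

For every $R\ge1$,
\[
H_0\le\frac1N\sum_ia_i(1\wedge\eta_i)+CAR\,\zeta+\tau_m(R).
\]
The mean of the first term tends to zero by dominated convergence, and $\tau_m(R)\to\tau(R)$ in probability. Hence $H_0\to0$ in probability, and the hypotheses of Lemma \ref{L:osgood} hold with probability tending to one. This proves the first claim.

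\emph{Rates.} Under (T3), the bounds (\ref{eq:errs}) and (\ref{eq:st2}) give $H_S=O_P(N^{-1/2})$. Under (T2), we have $H_0=O_P(N^{-1/2})$ and $\E\tau_m(R)=\tau(R)\le Ce^{-qR}$ for some $q>0$. Apply (\ref{eq:st1}) with $R=\gamma q^{-1}\log N$. It shows that $H_s=O_P(N^{-\gamma})$ implies $H_t=O_P(N^{-\gamma/2})$ whenever $t-s\le q/(2+2A)$. Finitely many such steps reach $S$.
\end{proof}

\section{Failure of the Law of Large Numbers}\label{S:fail}

Fix a law $\nu$ with finite mean and unbounded support.

\subsection{The Model}

Choose $\phi_1,\phi_2,\phi_3\in C^2([-30,30])$ as follows.
\begin{itemize}
\item $\phi_1$ is nondecreasing. It equals $-2$ for $u\le-1$, equals $-(1-u)^3$ on $[0,1]$, and vanishes for $u\ge1$. Also $\phi_1'\ge1/2$ on $[-1/2,1/2]$.
\item $\phi_2(z)=z^2$ on $[-3,3]$. It is nondecreasing for $z\ge0$ and constant for $z\ge4$.
\item $\phi_3$ is nondecreasing. It equals $s^3$ on $[-1,0]$, vanishes on $[0,1]$, and is constant for $s\ge10$. Also $\phi_3'\ge1$ on $[2,9]$.
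\end{itemize}
Let $\sigma\in C^2(\R)$ be odd and compactly supported, with
\[
\sigma(100+\cdot)=\phi_1,\qquad\sigma(300+\cdot)=\phi_2,\qquad\sigma(200+\cdot)=\phi_3\qquad\text{on }[-30,30].
\]
We also require that $\sigma=1$ near $400$ and $\sigma=0$ near $0$, $500$ and $900$. Let $K\ge1$ bound $|\sigma|$, $|\sigma'|$ and $|\sigma''|$. Fix $\lambda\ge1$ and set
\[
M=\E|c_0|+1,\quad B=K(M+1),\quad Y=256KB,\quad\beta=\alpha\lambda^2,\quad 0<T\le\frac1{8\alpha KY}.
\]
The three inputs are
\[
\xi_1=\lambda(1,0),\qquad\xi_2=\lambda(0,1),\qquad\xi_3=\lambda(-1,1),
\]
with labels $0$, $Y$ and $Y$. A step of SGD has \emph{type $j$} if it uses $\xi_j$. The hidden weights start at
\[
w_0=\lambda^{-1}\operatorname{sign}(c_0)\one_{|c_0|\ge1}\,W,
\]
where $W$ is uniform on $\{(100,300),(400,900)\}$ and independent of $c_0$.

Since $\sigma$ is odd, replacing one unit $(c,w)$ by $(-c,-w)$ preserves the output and commutes with (\ref{eq:sgd}). We therefore assume $c_0\ge0$. There are three kinds of units.

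Units with $c_0<1$ never move and contribute nothing to the output. Among the others, those with $W=(400,900)$ are \emph{passive}. Their hidden weights never move, and they contribute only to the output at $\xi_1$. The remaining units are \emph{active}. For an active unit write $\lambda w=(100+u,300+z)$, so that $u=z=0$ initially.

Let $e=-g^N_k(\xi_1)$ be the residual at $\xi_1$, and let $r$ denote the residual in a step of type 2 or 3. Primes on $c$, $u$ and $z$ denote values after the step. As long as $u$, $z$ and $z-u$ lie in $[-30,30]$, an active unit moves by
\begin{equation}\label{eq:steps}
\begin{array}{lll}
\text{type 1:}&u'=u+\frac\beta Nec\,\phi_1'(u),&c'=c+\frac\alpha Ne\,\phi_1(u);\\[3pt]
\text{type 2:}&z'=z+\frac\beta Nrc\,\phi_2'(z),&c'=c+\frac\alpha Nr\,\phi_2(z);\\[3pt]
\text{type 3:}&(u',z')=(u-\Delta,z+\Delta),&c'=c+\frac\alpha Nr\,\phi_3(z-u),
\end{array}
\end{equation}
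where $\Delta=\frac\beta Nrc\,\phi_3'(z-u)$. A passive unit has $c'=c+\frac\alpha Ne$ in steps of type 1 and is otherwise unchanged.

The mechanism is the following. The residual $e$ pushes $u$. If $e$ is negative, nothing else happens. If $e$ is positive, steps of type 3 turn $u>z$ into a positive value of $z$, and steps of type 2 amplify it exponentially. Once $z$ is large, steps of type 3 drive $u$ down to $-1$. This raises $e$, which then acts on slower units.

\subsection{The Two Regimes}

Since $\E|c_0|<\infty$, there is a deterministic sequence $\varepsilon_N\to0$ with $\P(\max_ic^i_0\le\varepsilon_NN)\to1$. For an active unit $i$, let $\kappa_i$ be the first time at which $z^i\ge3$, and let $\ell_i=\lceil64N/(\beta Yc^i_0)\rceil$. Let $G_N$ be the event on which the following three statements hold.
\begin{enumerate}
\item[(G1)] $\frac1N\sum_ic^i_0\le M$ and $\max_ic_0^i\le\varepsilon_NN$.
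\item[(G2)] In every block of at least $N^{1/4}$ consecutive steps before time $NT$, each type makes up at least a quarter of the steps.
\item[(G3)] For every active unit with $\kappa_i<\infty$, at least a quarter of the $\ell_i$ steps that follow $\kappa_i$ have type 3.
\end{enumerate}

\begin{lemma}\label{L:event}
$\P(G_N)\to1$, $\P(e_0\le0)\to1/2$ and $\P(e_0\ge1/N)\to1/2$.
\end{lemma}

\begin{proof}
Statement (G1) holds with probability tending to one by the law of large numbers and the choice of $\varepsilon_N$. So does (G2), by Hoeffding's inequality and a union bound. Given the initial parameters, $\kappa_i$ is a stopping time for the samples. So (G3) fails for unit $i$ with conditional probability at most $e^{-\ell_i/72}\le C(c^i_0/N)^2$. Under (G1) these bounds sum to at most $CM\varepsilon_N$.

Next, $Ne_0=\sum_{i:c^i_0\ge1}\pm c^i_0$, where the sign is $+$ for active units and $-$ for passive ones. Given the $c_0^i$, the signs are independent and fair. By Erd\H os's form of the Littlewood--Offord lemma \cite{Erdos}, such a sum of $n$ terms of size at least one lies in $(-1,1)$ with probability at most $2^{-n}\binom n{\lfloor n/2\rfloor}$. Here $n\to\infty$ in probability, and the claim follows by symmetry.
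\end{proof}

For the rest of this section, all statements about the iterates are made on $G_N$, for large $N$, and for times $k\le NT$. By induction on $k$ and the choice of $T$,
\begin{equation}\label{eq:apr}
|c_k^i-c^i_0|\le\tfrac14,\qquad|g^N_k|\le B,\qquad|e|\le B,\qquad Y/2\le r\le2Y .
\end{equation}
Active units thus have $\frac34c_0\le c\le\frac54c_0$. By (G1), the factors $\beta|e|c/N$ and $\beta rc/N$ in (\ref{eq:steps}) are uniformly $o(1)$. In particular, each step moves $u$ and $z$ by less than one.

Let $Q=c\,\sigma(w\cdot\xi_1)$, so that $e=-\frac1N\sum_iQ^i$. In a step of type 1, the mean value theorem shows that an active unit has
\[
Q'-Q=\frac eN\Big(\alpha\phi_1(u)^2+\beta cc'\phi_1'(u)\phi_1'(\tilde u)\Big)
\]
for some $\tilde u$ between $u$ and $u'$. A passive unit has $Q'-Q=\alpha e/N$. Since $\alpha\le\beta$, in a step of type 1 we have
\begin{equation}\label{eq:Q}
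Q'-Q=\frac{be}N,\qquad\text{where }0\le b\le6K^2\beta c_0^2\text{ (active)},\quad b=\alpha\text{ (passive)}.
\end{equation}
By (G1), such a step multiplies $e$ by a number in $[1/2,1]$.

\begin{lemma}\label{L:signs}
\leavevmode
\begin{enumerate}
\item[(i)] If $e_0\le0$, then $\sigma(w^i_k\cdot\xi_2)=0$ for all $i$ and $k$.
\item[(ii)] If $e_0>0$, then $e_k>0$ for all $k$, and every active unit satisfies $0\le z\le12$ and $-11\le u\le1$. Moreover $z$ and $u+z$ are nondecreasing, and steps of types 2 and 3 do not increase $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on $k$. Since $|\phi_1'(u)|\le K\min(|u-1|,|u+1|)$, a step of type 1 cannot take $u$ out of $[-1,1]$. It does not move a unit with $u\le-1$.

(i) Suppose that $e\le0$ and that every active unit has $z=0$ and $-1\le u\le0$. Then $\phi_2$ and $\phi_2'$ vanish at $z$, while $\phi_3$ and $\phi_3'$ vanish at $z-u$. So steps of types 2 and 3 change nothing. Steps of type 1 preserve the stated conditions. Since $\phi_2(0)=0$, the claim follows.

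(ii) The monotonicity of $z$ and $u+z$ is read off from (\ref{eq:steps}). A step of type 2 acts on $z$ only if $z<4$. A step of type 3 acts on $(u,z)$ only if $z-u<10$, which forces $z<11$ and $u>-10$. This gives the bounds on $u$ and $z$.

It remains to consider $Q$, because a decrease of $Q$ increases $e$. We have
\[
Q'-Q=(c'-c)\phi_1(u)+c'\big(\phi_1(u')-\phi_1(u)\big),\qquad\phi_1\le0 .
\]
In a step of type 2, or of type 3 with $z\ge u$, we have $c'\ge c$ and $u'\le u$, so $Q'\le Q$. In a step of type 3 with $s=z-u<0$, we have $0<|s|\le u\le1$ and $\Delta=3\beta rcs^2/N\le|s|$. Hence $u'\in[0,1]$. Since $\phi_1$ is concave on $[0,1]$,
\[
Q'-Q\le\frac rN\Big(\alpha|s|^3(1-u)^3-9\beta cc's^2(1-u)^2\Big)\le0 .\qedhere
\]
\end{proof}

\subsection{The Chain Reaction}

Suppose now that $e_0\ge1/N$. An active unit has \emph{escaped} if $z\ge3$ and $u\le-1$. By (\ref{eq:steps}), this state is permanent. Define
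\[
I_k=\frac\beta N\sum_{j<k,\ j\text{ of type }1}e_j,\qquad
\hat\tau(R)=\frac1N\sum_{i\text{ active},\ c^i_0>R}c^i_0 .
\]
The sequence $I_k$ is nondecreasing. For $1\le R\le\sqrt N$ put $\ell=\ell(R)=\lceil N/(\beta R)\rceil$. By (G2), any $4\ell$ consecutive steps contain at least $\ell$ steps of each type. Each time bound below is asserted only when it does not exceed $NT$.

\begin{lemma}\label{L:escape}
There is an absolute constant $C_1\ge1$ with the following property. If $I_k\ge\iota$ for some $\iota\in(0,1/2]$, and $1\le R\le\sqrt N$, then every active unit with $c_0>R$ has escaped by time
\[
k+C_1\frac{N\log(1/\iota)}{\beta R}.
\]
\end{lemma}

\begin{proof}
Fix such a unit and let $\delta=\iota/16$. If $|u|\le1/2$ at all times before $k$, then $u+z\ge\frac38I_k$ at time $k$. Otherwise, at some earlier time either $u>1/2$, which gives $u+z>1/2$, or $u<-1/2$, which gives $z>1/2$ because $u+z\ge0$. In all cases $\max(u+z,z)\ge4\delta$ from time $k$ on.

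\emph{Displacement.} As long as $z<\delta$, we have $2\delta\le u-z\le1$. So each step of type 3 increases $z$ by at least $\beta R\delta^2/N\ge\delta^2/\ell$. Hence $z\ge\delta^2$ at time $k+4\ell$.

\emph{Amplification.} As long as $z\le3$, each step of type 2 multiplies $z$ by $1+2\beta rc/N\ge1+1/\ell$. So each block of $4\ell$ steps either doubles $z$ or brings it to at least $3$. Therefore
\[
\kappa_i\le k+4\ell\big(1+\lceil\log_2(3/\delta^2)\rceil\big).
\]

\emph{Escape.} Suppose that $u>-1$ throughout the $\ell_i$ steps that follow $\kappa_i$. During these steps, those of type 1 raise $u$ by at most
\[
\ell_i\cdot\frac{2\beta BKc_0}N\le\frac{128BK}Y+o(1)\le1
\]
in total. Since $u$ stays in $(-1,1]$, the increments $\Delta$ of the steps of type 3 add up to at most $3$. We have $z\le5$ at time $\kappa_i$ and just after any step of type 2 that changes $z$. Hence $3\le z\le8$ and $2\le z-u\le9$ throughout. It follows that each step of type 3 has $\Delta\ge3\beta Yc_0/(8N)$. By (G3), these increments add up to at least $6$, a contradiction.

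So the unit has escaped by time $\kappa_i+\ell_i$. Since $\ell_i\le\ell\le2N/(\beta R)$, the lemma follows.
\end{proof}

\begin{lemma}\label{L:transmit}
Let $1\le R\le\sqrt N$. If every active unit with $c_0>R$ has escaped by time $k$, then
\[
I_{k+4\ell}\ge\frac{\hat\tau(R)}{24K^2R^2}.
\]
\end{lemma}

\begin{proof}
Let $j\ge k$. An escaped unit has $Q_j-Q_0=-2c_j+c_0\le-c_0/2$. By (\ref{eq:Q}) and Lemma \ref{L:signs}, every passive unit and every active unit with $c_0\le R$ has $Q_j-Q_0\le6K^2R^2I_j$. Since $e_0>0$,
\[
e_j\ge\tfrac12\hat\tau(R)-6K^2R^2I_j .
\]
If the conclusion failed, we would have $e_j\ge\hat\tau(R)/4$ for $k\le j\le k+4\ell$. The steps of type 1 in this block would then raise $I$ by at least $\ell\beta\hat\tau(R)/(4N)\ge\hat\tau(R)/(4R)$. This is a contradiction.
\end{proof}

The reaction is started by $e_0$. The first step of type 1 is among the first $\lceil N^{1/4}\rceil$ steps, and $e$ does not decrease before it. After this step, $I\ge\beta N^{-2}\ge N^{-3}$. Lemma \ref{L:escape} then shows that, for $1\le R\le\sqrt N$,
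\begin{equation}\label{eq:start}
\text{every active unit with $c_0>R$ has escaped by time }\ 4C_1\frac{N\log N}{\beta R}.
\end{equation}
Finally, we have $\phi_2\ge0$ for $z\ge0$ and $\phi_2\ge9$ for $z\ge3$. So if every active unit with $c_0>R$ has escaped by time $NT$, then
\begin{equation}\label{eq:out}
g_{\mu^N_T}(\xi_2)\ge\tfrac{27}4\,\hat\tau(R).
\end{equation}

If $\nu$ is irregular, much of $\tau(R)$ may come from weights too rare to appear among $N$ samples. The next lemma selects widths at which this does no harm. Write $\tau_j=\tau(2^j)$, which is positive.

\begin{lemma}\label{L:widths}
There is an infinite set of integers $n$ along which, for $N=\lceil8^n/\tau_n\rceil$,
\[
\P\big(\hat\tau(2^j)\ge2^{-j-2}\tau_j\ \text{ for all }2\le j\le n\big)\to1 .
\]
\end{lemma}

\begin{proof}
Let $J(n)=\sum_{l=2}^n(\tau_l-\tau_{l+1}-2^{-l}\tau_l)$, with $J(1)=0$. The series converges, and for $j\ge2$,
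\[
J(\infty)-J(j-1)=\tau_j-\sum_{l\ge j}2^{-l}\tau_l\ge(1-2^{1-j})\tau_j>0 .
\]
So there are infinitely many $n$ such that $J(n)\ge J(j-1)$ for all $2\le j\le n$. For these $n$ and $j$,
\[
\tau_j-\tau_{n+1}\ge2^{-j}\tau_j .
\]
Let $X_j=c_0\one\{\text{active},\ 2^j<c_0\le2^{n+1}\}$. Then $\E X_j\ge2^{-j-1}\tau_j\ge2^{-n-1}\tau_n$ and $\E X_j^2\le2^{n+1}\E X_j$. By Chebyshev's inequality, the empirical mean of $X_j$ is less than $\E X_j/2$ with probability at most $2^{2n+4}/(N\tau_n)\le2^{4-n}$. This empirical mean is a lower bound for $\hat\tau(2^j)$. A union bound over $j$ finishes the proof.
\end{proof}

\section{Proof of the Main Results}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:LLN}]
Existence and uniqueness are given by Lemma \ref{L:wp}. On the event (\ref{eq:good}), the definition of $\mathcal E_N$ and (\ref{eq:lip1}) give, for all $t\le T$,
\[
d_{BL}(\mu^N_t,\tilde\mu^N_t)\le2\mathcal E_N,\qquad|g_{\mu^N_t}(x)-g_{\tilde\mu^N_t}(x)|\le C(1+|x|)\mathcal E_N .
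\]
The paths $\bar\theta^i$ are i.i.d., so their empirical measure converges weakly on $C([0,T];\R^{1+d})$. Hence $\sup_td_{BL}(\tilde\mu^N_t,\bar\mu_t)\to0$. The law of large numbers in the Banach space $C([0,T])$ gives $\sup_t|g_{\tilde\mu^N_t}(x)-\bar g_t(x)|\to0$. Lemma \ref{L:couple} now proves the convergence. By exchangeability,
\[
\E\Big[1\wedge\sup_{t\le T}|\theta^i_{\lfloor Nt\rfloor}-\bar\theta^i_t|\Big]\le\E[1\wedge\mathcal E_N]\to0,
\]
which proves the statement on individual trajectories.

For the rates, let $X^i_t$ be either $f(\bar\theta^i_t)$ or $\Phi(\bar\theta^i_t,x)$. This function of $t$ is Lipschitz, with $|X^i_0|+|\dot X^i_t|\le Ca_i^2$. Write $X_t=X_0+\int_0^t\dot X_sds$ and use $\E a^4<\infty$. This gives
\[
\E\sup_{t\le T}\Big|\frac1N\sum_i(X^i_t-\E X^i_t)\Big|\le CN^{-1/2}.
\]
Together with Lemma \ref{L:couple}, this proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
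In each case $\nu$ has unbounded support. We use the model of Section \ref{S:fail} with $\xi=\xi_2$. By Lemmas \ref{L:event} and \ref{L:signs}(i), $g_{\mu^N_T}(\xi_2)=0$ with probability at least $1/2-o(1)$. To prove (\ref{eq:split}), it suffices to show that $g_{\mu^N_T}(\xi_2)\ge\delta_N$ on $G_N\cap\{e_0\ge1/N\}$, outside an event of vanishing probability.

(a) Take $\lambda=1$. Since (T1) fails and $\tau$ is nonincreasing,
\begin{equation}\label{eq:sum}
\sum_j2^{-j}\big(j+|\log\tau_j|\big)<\infty .
\end{equation}
Take $n$ and $N$ from Lemma \ref{L:widths}, and work on the event in that lemma. For large $n$ we have $2^n\le\sqrt N$. By (\ref{eq:sum}), $\log N=o(2^n)$. So (\ref{eq:start}) shows that the active units with $c_0>2^n$ have escaped by time $NT/2$.

Let $j\le n$ be large, and suppose that the active units with $c_0>2^j$ have escaped. Apply Lemma \ref{L:transmit} with $R=2^j$. Then apply Lemma \ref{L:escape} with $R=2^{j-1}$ and $\iota=8^{-j}\tau_j/(96K^2)$. The active units with $c_0>2^{j-1}$ escape within a further
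\[
CN2^{-j}\big(j+|\log\tau_j|\big)
\]
steps, where $C$ depends only on $K$ and $\beta$. By (\ref{eq:sum}) there is a $j_0$, independent of $n$, such that these durations for $j_0<j\le n$ add up to at most $NT/2$. Hence every active unit with $c_0>2^{j_0}$ has escaped by time $NT$. By (\ref{eq:out}), $g_{\mu^N_T}(\xi_2)\ge\delta:=2^{-j_0}\tau_{j_0}$.

Now take $f(c,w)=\sigma(w\cdot\xi_2)^2$, which belongs to $C_b^2$. In the first regime $\la f,\mu^N_T\ra=0$. In the second it is at least $81$ times the fraction of units that are active and have $c_0>2^{j_0}$. This fraction converges in probability to a positive number. So $\mu^N_T$ has no deterministic limit. The two solutions of (\ref{eq:limit}) are constructed in Appendix \ref{A:two}.

(b) and (c). Suppose that $\E e^{q|c_0|/2}=\infty$. Then $\P(|c_0|>R)\ge e^{-qR}$ for arbitrarily large $R$. For such $R$ take $N=\lceil e^{qR/\gamma}\rceil$. The number of active units with $c_0>R$ is binomial, with mean at least $N^{1-\gamma}/2$. So $\hat\tau(R)\ge N^{-\gamma}/4$ with probability tending to one. For large $R$ we also have $R\le\sqrt N$ and $\log N\le2qR/\gamma$. By (\ref{eq:start}) and (\ref{eq:out}), we get $g_{\mu^N_T}(\xi_2)\ge N^{-\gamma}$, provided that
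\[
8C_1q\le\alpha\lambda^2\gamma T .
\]
If (T2) fails, take $\lambda=1$ and choose $q$ small in terms of $\gamma$. If (T3) fails, fix $q$ and choose $\lambda$ large. This is allowed because the restriction on $T$ does not involve $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Sufficiency is Theorem \ref{T:LLN}. For necessity, suppose that a model splits at scale $\delta_N$. Then, along the relevant widths, $g_{\mu^N_T}(\xi)$ differs from any deterministic number by at least $\delta_N/2$ with probability at least $1/2-o(1)$. Now apply Theorem \ref{T:sharp}, taking $\gamma<1/2$ in part (c).
\end{proof}

\section{Conclusion}\label{S:concl}

For a bounded activation with Lipschitz derivative, the tail of the initial output weights decides what can be guaranteed about the mean field limit on a finite time interval. Conditions (T1), (T2) and (T3) are necessary and sufficient for convergence, for a polynomial rate, and for the rate $N^{-1/2}$, respectively.

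Necessity is meant here over the whole class of models. Our counterexamples use one specially constructed activation and an atomic law for $w_0$. We do not know whether (T1) is still necessary if one fixes $\sigma=\tanh$, or takes $w_0$ Gaussian and independent of $c_0$. The results do not cover ReLU, whose derivative is not Lipschitz.

\appendix

\section{Proof of Non-Uniqueness in Theorem \ref{T:sharp}(a)}\label{A:two}

The constant curve $\bar\mu_t=\bar\mu_0$ solves (\ref{eq:limit}). Indeed, $g_{\bar\mu_0}(\xi_1)=0$, because the active and passive contributions cancel. Also $\nabla_\theta\Phi(\cdot,\xi_j)=0$ on the support of $\bar\mu_0$ for $j=2,3$. This solution has output $0$ at $\xi_2$.

We obtain a second solution as a limit of SGD. Let $Nn^N_j(t)$ be the number of steps of type $j$ before time $\lfloor Nt\rfloor$. The quantities
\[
d_{BL}(\mu^N_0,\bar\mu_0),\qquad\big|\la|c|,\mu^N_0-\bar\mu_0\ra\big|,\qquad\max_j\sup_{t\le T}|n^N_j(t)-t/3|
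\]
tend to zero in probability. Along the widths used in the proof of (a), we can therefore choose one outcome for each large $N$ so that these quantities tend to zero, $G_N$ holds, and $g_{\mu^N_T}(\xi_2)\ge\delta$. Along this deterministic sequence, $|c|$ is uniformly integrable under $\mu^N_0$.

By (\ref{eq:apr}) and (\ref{eq:lip1}),
\[
|g_{\mu^N_t}(\xi_j)-g_{\mu^N_s}(\xi_j)|\le\frac CN\sum_ia_i\Big(1\wedge a_i\big(|t-s|+N^{-1}\big)\Big).
\]
So, along a subsequence, these outputs converge uniformly to continuous functions $g_t(\xi_j)$. Let $X_t$ be the flow of the field $V(\cdot,g_t)$, and fix $R$. For $|c_0|\le R$, the functions $t\mapsto F(X_t(\theta_0),g_t(\xi_j),\xi_j,y)$, with $y$ the label of $\xi_j$, are bounded and equicontinuous. Their integrals against $dn^N_j$ therefore converge uniformly to their integrals against $dt/3$. By (\ref{eq:lip2}) and Gronwall's lemma,
\[
\max_{i:\,|c_0^i|\le R}\ \sup_{t\le T}\big|\theta^i_{\lfloor Nt\rfloor}-X_t(\theta^i_0)\big|\to0 .
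\]
Let $\mu_t$ be the image of $\bar\mu_0$ under $X_t$. Continuity of $X_t$ and uniform integrability give $g_t(\xi_j)=g_{\mu_t}(\xi_j)$ for $j=1,2,3$. Thus $\mu_t$ solves (\ref{eq:limit}), and $g_{\mu_T}(\xi_2)\ge\delta$.

\section{Proof of Theorem \ref{T:unb}}

In this appendix, set
\[
a=\max(1,|\theta_0|),\qquad Z=(1+|y|+|x|)(1+|x|),\qquad\Lambda=(1+|x|)Z .
\]
Fix $L>0$. We first clip the output: in the definition of $F$, replace $v$ by its projection on $[-L(1+|x|),L(1+|x|)]$. Then $|F|\le C(1+|\theta|)Z$. By Gronwall's lemma, every trajectory of the clipped limit equation or of its Euler scheme satisfies $|\theta_t|\le Ca$. The same holds for clipped SGD on the event (\ref{eq:good}), in which we now replace $a_i$ by $a_i^2$ and take $A=\E a^2+1$.

For $|\theta|,|\theta'|\le Ca$, put $\rho=1\wedge(|\theta-\theta'|/a)$. Then $|\theta-\theta'|\le Ca\rho$, and
\begin{gather*}
|\Phi(\theta,x)-\Phi(\theta',x)|\le C(1+|x|)a^2\rho,\qquad a^{-1}|F|\le CZ,\\
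a^{-1}|F(\theta,v,x,y)-F(\theta',v',x,y)|\le Ca\big(\Lambda\rho+(1+|x|)|v-v'|\big).
\end{gather*}
These are (\ref{eq:lip1}) and (\ref{eq:lip2}) for displacements measured in units of $a$, except for one extra factor $a$ in the bound on $\Phi$. That factor is absorbed by using the finite measure $a\,dm$ in place of $m$ in Section \ref{S:stab}. Its tail function is the $\tau$ of Theorem \ref{T:unb}, or the empirical version of it. The summands in the sampling error $\zeta$ are now bounded by $Ca_i^2(1+|x|)$, so $\E\zeta\le C(R^2/\sqrt N+\tau(R))$. With these substitutions, the proofs of Lemmas \ref{L:wp} and \ref{L:couple} and of Theorem \ref{T:LLN} apply to the clipped system. The error $\mathcal E_N$ becomes the average of $a_i^2\sup_t\rho^i_t$.

It remains to remove the clipping. There is a constant $C_0$, depending only on $\sigma$, such that
\[
|g_\mu(x)|\le C_0\big(1+\la|\theta|^2,\mu\ra\big)(1+|x|).
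\]
As long as the clipping is inactive for the limit process,
\[
\frac d{dt}\E\bar c_t^{\,2}=2\alpha\int(y-\bar g_t)\bar g_t\,d\pi\le\frac\alpha2\int y^2\,d\pi .
\]
Given this bound, we have $|\bar g_t(x)|\le C(1+\|\bar w_t\|_{L^2}|x|)$, and hence $\|\frac d{dt}\bar w_t\|_{L^2}\le C(1+\|\bar w_t\|_{L^2})$. These constants do not depend on $L$. So $\E|\bar\theta_t|^2\le M_0$ during this period, with $M_0$ independent of $L$. Take $L\ge C_0(M_0+2)$. By continuity of the second moment, the clipping is never active for the limit on $[0,T]$.

For clipped SGD, $\la|\theta|^2,\mu^N_t\ra$ differs from $\la|\theta|^2,\tilde\mu^N_t\ra$ by at most $C\mathcal E_N$. The latter moment converges to $\E|\bar\theta_t|^2$ uniformly in $t$. So, with probability tending to one, the clipping is never active and clipped SGD coincides with (\ref{eq:sgd}). Finally, any two solutions of (\ref{eq:limit}) with bounded second moments solve the clipped equation for $L$ large. They are therefore equal. \qed

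\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Second edition, Birkh\"auser, 2008.

\bibitem{BCC} F. Bolley, J. A. Ca\~nizo and J. A. Carrillo. Stochastic mean-field limit: non-Lipschitz forces and swarming. \emph{Math. Models Methods Appl. Sci.} 21, 2011.

\bibitem{CB} L. Chizat and F. Bach. On the global convergence of gradient descent for over-parameterized models using optimal transport. \emph{NeurIPS}, 2018.

\bibitem{CISS} G. Crippa, M. Inversi, C. Saffirio and G. Stefani. Existence and stability of weak solutions of the Vlasov--Poisson system in localised Yudovich spaces. \emph{Nonlinearity} 37, 095015, 2024.

\bibitem{DGMN} A. Descours, A. Guillin, M. Michel and B. Nectoux. Law of large numbers and central limit theorem for wide two-layer neural networks: the mini-batch and noisy case. \emph{J. Mach. Learn. Res.} 25, 2024.

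\bibitem{Erdos} P. Erd\H os. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51, 898--902, 1945.

\bibitem{Erny} X. Erny. Well-posedness and propagation of chaos for McKean--Vlasov equations with jumps and locally Lipschitz coefficients. arXiv:2102.06472.

\bibitem{GB} M. Glasgow and J. Bruna. Uniform-in-time weak propagation-of-chaos in shallow neural networks. arXiv:2605.22010.

\bibitem{GNS} A. Guillin, B. Nectoux and P. Stos. Uniform-in-time concentration in two-layer neural networks via transportation inequalities. arXiv:2603.01842.

\bibitem{Koosis} P. Koosis. \emph{The Logarithmic Integral I}. Cambridge University Press, 1988.

\bibitem{MMM} S. Mei, T. Misiakiewicz and A. Montanari. Mean-field theory of two-layers neural networks: dimension-free bounds and kernel limit. \emph{COLT}, 2019. arXiv:1902.06015.

\bibitem{MMN} S. Mei, A. Montanari and P.-M. Nguyen. A mean field view of the landscape of two-layer neural networks. \emph{Proc. Natl. Acad. Sci. USA} 115, E7665--E7671, 2018.

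\bibitem{RV} G. Rotskoff and E. Vanden-Eijnden. Trainability and accuracy of artificial neural networks: an interacting particle system approach. \emph{Comm. Pure Appl. Math.} 75, 2022.

\bibitem{SS} J. Sirignano and K. Spiliopoulos. Mean field analysis of neural networks: a law of large numbers. \emph{SIAM J. Appl. Math.} 80, 2020. arXiv:1805.01053.

\bibitem{SSclt} J. Sirignano and K. Spiliopoulos. Mean field analysis of neural networks: a central limit theorem. \emph{Stochastic Process. Appl.} 130, 2020.

\bibitem{Sz} A.-S. Sznitman. Topics in propagation of chaos. \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991.

\end{thebibliography}

\end{document}
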